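\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\out}[2]{|#1\rangle\langle #2|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Commuting partners of solvable Landau-Zener models from resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Patra and Yuzbashyan on the quantum integrability of the equal slope, bow-tie, and generalized bow-tie Landau-Zener models. In a suitable basis each Hamiltonian $H$ has one level coupled to $N-1$ mutually uncoupled levels with diabatic energies $d_k$. We show that the identity and the inverses $(H-d_k)^{-1}$ span all matrices that commute with $H$, and that the expansion coefficients are read off a single column. Commutativity is then automatic, and finding all partners of a given order in time amounts to counting scalar polynomials. This yields the maximal linear family of the equal slope model, the maximal quadratic family of the bow-tie model and its lack of nontrivial linear partners, and the single nontrivial linear partner of the generalized bow-tie model, which turns out to be $tH^{-1}$. The same count determines the partners of all higher orders.
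\end{abstract}

\maketitle

\section{Introduction}

The multistate Landau-Zener (LZ) problem asks for the transition probabilities between $t=-\infty$ and $t=+\infty$ under a Hamiltonian $H(t)=A+Bt$, where $A$ and $B$ are Hermitian $N\times N$ matrices. The case $N=2$ was settled in 1932 \cite{LZ}, but for larger $N$ only special models have been solved. Patra and Yuzbashyan \cite{PY} examined the examples known in 2014. They found that three models have nontrivial commuting partners polynomial in $t$, and they determined all such partners of the lowest order. The other examples descend from the $2\times2$ problem. Here we derive the result for all three models from one elementary lemma.

We use the notion of integrability of Refs.~\cite{PY,Shastry,OWY}. A \textit{commuting partner} is a Hermitian matrix polynomial $I(t)$ with $[I(t),H(t)]=0$ for all real $t$. A partner of order $m$ is \textit{trivial} if it equals $\sum_{l=0}^m f_l(t)H^l$ with scalar polynomials $f_l$. Let $\C_m$ be the real vector space of partners of order at most $m$. The number of nontrivial partners in $\C_m$ is the codimension of the trivial ones. Throughout, a scalar added to a matrix stands for a multiple of the identity.

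The first of the three Hamiltonians is the equal slope model \cite{DO},
\begin{equation}
H=bt\proj{1}+\sum_{k=2}^N\bigl(a_k\proj{k}+p_k\out{1}{k}+p_k^*\out{k}{1}\bigr).
\label{es}
\end{equation}
The second is the bow-tie model \cite{ON},
\begin{equation}
H=\sum_{k=2}^N\bigl(r_kt\proj{k}+p_k\out{1}{k}+p_k^*\out{k}{1}\bigr),
\label{bt}
\end{equation}
and the third is the generalized bow-tie model \cite{GBT},
\begin{equation}
H=\frac{\varepsilon}{2}\bigl(\proj{1}-\proj{2}\bigr)+\sum_{k=3}^N\Bigl[r_kt\proj{k}+p_k\bigl(\ket{1}+\ket{2}\bigr)\bra{k}+p_k^*\ket{k}\bigl(\bra{1}+\bra{2}\bigr)\Bigr].
\label{gbt}
\end{equation}
We take $N\ge3$, all of $b,\varepsilon,p_k,r_k$ nonzero, the $a_k$ distinct, and the $r_k$ distinct. Each of these conditions is either stated in Ref.~\cite{PY} or needed for its formulas to be defined. Changing the phases of the states $\ket{k}$ makes the $p_k$ real, and we assume that this has been done.

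\medskip
\noindent\textbf{Theorem.} \textit{In each of the three models all commuting partners are real symmetric and commute with one another, and the only $t$-independent ones are multiples of the identity. Moreover:}

\textit{(a) For the equal slope model, $\C_1$ has the basis $1,\ t,\ (H-a_k)^{-1}$, where $k=2,\dots,N$. There are $N-2$ nontrivial linear partners, the maximum for a commuting family without a $t$-independent symmetry.}

\textit{(b) For the bow-tie model, $\C_1$ has the basis $1,\ t,\ H$, and $\C_2$ has the basis $1,\ t,\ t^2,\ H,\ t(H-r_kt)^{-1}$, where $k=2,\dots,N$. There are no nontrivial linear partners. There are $N-3$ nontrivial quadratic ones, the maximum for a commuting family without nontrivial linear members.}

\textit{(c) For the generalized bow-tie model, $\C_1$ has the basis $1,\ t,\ H,\ tH^{-1}$. There is exactly one nontrivial linear partner.}
\medskip

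The proof in Ref.~\cite{PY} treats the models separately. It matches Eq.~(\ref{es}) to the known maximal family \cite{Shastry,OWY}, solves three systems of commutation equations, each with of order $N^2$ unknowns, and establishes reality by a spectral argument. Yuzbashyan \cite{Y} later gave a unified derivation of the partners from Gaudin magnets. We borrow his observations that the bow-tie model is an equal slope model with time-dependent $a_k$, and that a constant change of basis relates the two bow-tie models. That derivation takes the commutativity of the Gaudin Hamiltonians as input, and the absence of further partners needs an additional argument. The same is true of constructions from zero curvature conditions \cite{PRL,CLSS} as far as excluding other partners is concerned. Maximal linear families have also been obtained as the partners of a diagonal matrix with a rank one perturbation \cite{YSS}.

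Our approach is to \textit{define} the partners as resolvents of $H$, so that there is no commutator to compute. This form is implicit in their exact eigenvalues \cite{OWY,Y}, and the inverse itself, Eq.~(\ref{J}) below, is known in numerical linear algebra \cite{JSB}. We combine it with the textbook fact that a matrix commuting with $H$ is fixed by its action on a cyclic vector. What we add is the resulting criterion, which gives existence and completeness together for all three models and all orders.

Section~\ref{sec:arrow} contains the lemma and this criterion. Sections~\ref{sec:es}, \ref{sec:bt}, and \ref{sec:gbt} read off parts (a), (b), and (c). Section~\ref{sec:desc}, which is independent of the rest, recalls how the remaining models reduce to the $2\times2$ problem.

\section{Integrable arrowhead matrices}
\label{sec:arrow}

Consider the real matrix
\begin{equation}
H=d_1\proj{1}+\sum_k\bigl(d_k\proj{k}+p_k\out{1}{k}+p_k\out{k}{1}\bigr),
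\label{arrow}
\end{equation}
where all $p_k\ne0$ and $d_2,\dots,d_N$ are distinct. In this section $j$ and $k$ run from $2$ to $N$. We write $\ket{w_{jk}}=p_j\ket{k}-p_k\ket{j}$.

\medskip
\noindent\textbf{Lemma.} \textit{Each $H-d_k$ is invertible, and}
\begin{equation}
J_k\equiv p_k^2(H-d_k)^{-1}=p_k\bigl(\out{1}{k}+\out{k}{1}\bigr)+(d_k-d_1)\proj{k}+\sum_{j\ne k}\frac{\proj{w_{jk}}}{d_j-d_k}.
\label{J}
\end{equation}
\textit{Every matrix $I$ that commutes with $H$ is of the form}
\begin{equation}
I=c_1+\sum_kc_kJ_k,\qquad c_1=\bra{1}I\ket{1},\quad c_k=\frac{\bra{k}I\ket{1}}{p_k}.
\label{exp}
\end{equation}

\noindent\textit{Proof.} The columns of $H-d_k$ are
\begin{align*}
(H-d_k)\ket{k}&=p_k\ket{1},\\
(H-d_k)\ket{j}&=p_j\ket{1}+(d_j-d_k)\ket{j},\qquad j\ne k,\\
(H-d_k)\ket{1}&=(d_1-d_k)\ket{1}+\textstyle\sum_jp_j\ket{j}.
\end{align*}
Read in order, these show that the range contains $\ket{1}$, then each $\ket{j}$ with $j\neq k$, and then $\ket{k}$. Hence $H-d_k$ is invertible. Applying $J_k$ to the three lines in turn gives
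\[
J_k\ket{1}=p_k\ket{k},\qquad
J_k\ket{j}=-\frac{p_k\ket{w_{jk}}}{d_j-d_k},\qquad
J_k\ket{k}=p_k\ket{1}+(d_k-d_1)\ket{k}+\sum_{j\ne k}\frac{p_j\ket{w_{jk}}}{d_j-d_k},
\]
which is Eq.~(\ref{J}).

Next, $Y=I-c_1-\sum_kc_kJ_k$ annihilates $\ket{1}$ by the choice of the coefficients. It commutes with $H$ and therefore with each $J_k$. Thus $p_kY\ket{k}=YJ_k\ket{1}=J_kY\ket{1}=0$, and $Y=0$. \hfill$\square$
\medskip

By Eq.~(\ref{exp}), matrices that commute with $H$ are functions of $H$, so they commute with one another. They are also symmetric, so the Hermitian ones are real. Taking $I=H$, we obtain
\begin{equation}
H=d_1+\sum_kJ_k.
\label{sum}
\end{equation}

Now let $d_1,\dots,d_N$ be real polynomials in $t$ of degree at most one, with $d_2,\dots,d_N$ distinct as polynomials. The lemma applies at all but finitely many $t$, and polynomial identities extend to the remaining points by continuity. In particular, all partners are real symmetric and mutually commuting. Their order is just as easy to control.

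\medskip
\noindent\textbf{Criterion.} \textit{$\C_m$ consists of the matrices $c_1+\sum_kc_kJ_k$, where $c_1,\dots,c_N$ are real polynomials of degree at most $m$ such that}

\textit{(i) $\deg c_k\le m-1$ whenever the slopes of $d_k$ and $d_1$ differ;}

\textit{(ii) $d_j-d_k$ divides $c_j-c_k$, i.e., $c_j=c_k$ at the time when the levels $d_j$ and $d_k$ cross, if they do.}

\noindent For $m=0$, condition (i) means $c_k=0$.

\medskip
\noindent\textit{Proof.} Substituting Eq.~(\ref{J}) into Eq.~(\ref{exp}) gives
\begin{equation}
I=c_1+\sum_kc_kp_k\bigl(\out{1}{k}+\out{k}{1}\bigr)-\sum_{j<k}\frac{c_j-c_k}{d_j-d_k}\proj{w_{jk}}+\sum_kc_k(d_k-d_1)\proj{k}.
\label{gen}
\end{equation}
Under the stated conditions every term is a polynomial of degree at most $m$, so $I\in\C_m$.

Conversely, let $I\in\C_m$. Its first column shows that $c_1,\dots,c_N$ are real polynomials of degree at most $m$. Its $(j,k)$ element is $p_jp_k(c_j-c_k)/(d_j-d_k)$, which gives (ii). All terms of Eq.~(\ref{gen}) before the last sum therefore have degree at most $m$. Then so does the last sum, which gives (i). \hfill$\square$
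\medskip

Since the first column of $I$ returns the coefficients, $\dim\C_m$ is the number of free parameters in $c_1,\dots,c_N$. It remains to record the two numbers with which this dimension is to be compared.

\textit{Trivial partners.} Suppose $B$ has more than $m$ distinct eigenvalues. Then $1,B,\dots,B^m$ are linearly independent, so the leading terms of $\sum_{l\le m}f_l(t)H^l$ cannot cancel. The trivial part of $\C_m$ thus has the basis $t^iH^l$ with $i+l\le m$. Its dimension is $3$ for $m=1$ in all three models, and $6$ for $m=2$ in the bow-tie model.

\textit{Maximal families.} In any commuting family of Hermitian matrix polynomials of order at most $m$, the coefficients of $t^m$ commute. They can be diagonalized together, so they span at most $N$ dimensions. Raising the allowed order by one therefore adds at most $N$ to the dimension of the family. A linear family whose constant members are scalars has dimension at most $N+1$. A quadratic family whose linear members are spanned by $1,t,H$ has dimension at most $N+3$.

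\section{Equal slope model}
\label{sec:es}

Here we prove part (a). The model has $d_1=bt$ and $d_k=a_k$. The levels $d_k$ never cross, so the criterion requires only $\deg c_1\le m$ and $\deg c_k\le m-1$. Hence
\begin{equation}
\dim\C_m=Nm+1 .
\label{dimes}
\end{equation}
For $m=0$ only scalars remain. For $m=1$ the $c_k$ are arbitrary constants, and a basis is $1$, $t$, and
\begin{equation}
J_k=p_k^2(H-a_k)^{-1}=(a_k-bt)\proj{k}+p_k\bigl(\out{1}{k}+\out{k}{1}\bigr)+\sum_{j\ne1,k}\frac{\proj{w_{jk}}}{a_j-a_k}.
\end{equation}
The dimension $N+1$ is the maximal one, and removing the three trivial partners leaves $N-2$.

The proof does not need the parametrization of maximal families in Ref.~\cite{OWY}, but the two are easily compared. There the first member of the family is $H_1(u)=u\proj{1}+\sum_{k\ge2}\epsilon_k^{-1}(\gamma_k\ket{1}-\ket{k})(\gamma_k\bra{1}-\bra{k})$ in the gauge $\gamma_1=1$, $\epsilon_1=0$. Following Ref.~\cite{PY}, take a real $x$ different from all $a_k$ and set $\epsilon_k=1/(a_k-x)$ and $\gamma_k=-p_k\epsilon_k$. Then $H=H_1(u)+x$ with $u=bt-x-\sum_kp_k^2\epsilon_k$.

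\section{Bow-tie model}
\label{sec:bt}

We turn to part (b). Now $d_1=0$ and $d_k=r_kt$, so all levels cross at $t=0$. The criterion requires $\deg c_1\le m$, $\deg c_k\le m-1$, and $c_2(0)=\dots=c_N(0)$. For $m=0$ only scalars remain. For $m\ge1$ write $c_k=\alpha+tf_k(t)$. By Eq.~(\ref{sum}), the general member of $\C_m$ is
\begin{equation}
I=c_1(t)+\alpha H+\sum_{k=2}^Nf_k(t)\,tJ_k,\qquad \deg c_1\le m,\quad\deg f_k\le m-2,
\label{genbt}
\end{equation}
and therefore
\begin{equation}
\dim\C_m=N(m-1)+3,\qquad m\ge1.
\label{dimbt}
\end{equation}

\subsection{Linear commuting partners}

For $m=1$ all $f_k$ vanish. Thus $\C_1$ has the basis $1,t,H$, and every linear partner is trivial.

\subsection{Quadratic commuting partners}

For $m=2$ the $f_k$ are arbitrary constants. A basis is $1,t,t^2,H$, and
\begin{equation}
I_k=tJ_k=p_k^2\,t\,(H-r_kt)^{-1}=r_kt^2\proj{k}+p_kt\bigl(\out{1}{k}+\out{k}{1}\bigr)+\sum_{j\ne1,k}\frac{\proj{w_{jk}}}{r_j-r_k}.
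\end{equation}
The dimension $N+3$ is the maximal one, and removing the six trivial partners leaves $N-3$.

The matrices $I_2,\dots,I_N$ and $I_1=t^2-\sum_{k\ge2}I_k/r_k$ form the quadratic family of Ref.~\cite{PY}. Its sum rules follow from Eq.~(\ref{sum}) and $r_ktJ_k=HJ_k-p_k^2$:
\begin{equation}
\sum_{k=2}^NI_k=tH,\qquad\sum_{k=2}^Nr_kI_k=H^2-\sum_{k=2}^Np_k^2 .
\end{equation}
For $N=3$ these two relations express $I_2$ and $I_3$ through $1$, $tH$, and $H^2$. By Eq.~(\ref{genbt}), the $3\times3$ model then has no nontrivial partner of any order.

\section{Generalized bow-tie model}
\label{sec:gbt}

Finally, we prove part (c). In terms of $\ket{\pm}=(\ket{1}\pm\ket{2})/\sqrt2$, Eq.~(\ref{gbt}) reads
\begin{equation}
H=\frac{\varepsilon}{2}\bigl(\out{+}{-}+\out{-}{+}\bigr)+\sum_{k=3}^N\Bigl[r_kt\proj{k}+\sqrt2\,p_k\bigl(\out{+}{k}+\out{k}{+}\bigr)\Bigr].
\end{equation}
This is Eq.~(\ref{arrow}) with $\ket{+}$ and $\ket{-}$ in the roles of $\ket{1}$ and $\ket{2}$, and with $d_1=d_2=0$, $d_k=r_kt$ for $k\ge3$.

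The criterion differs from the bow-tie case in one place. Since $d_2$ has the same slope as $d_1$, the polynomial $c_2$ may have degree $m$ rather than $m-1$. For $m=0$ this changes nothing, because $c_2(0)=c_3(0)=0$. For $m\ge1$ it adds the single partner $t^mJ_2$, so
\begin{equation}
\dim\C_m=N(m-1)+4,\qquad m\ge1.
\label{dimgbt}
\end{equation}
In particular, $\C_1$ has the basis $1,t,H,tJ_2$. In the original basis of states, Eq.~(\ref{J}) gives
\begin{equation}
tJ_2=\frac{\varepsilon^2}{4}\,tH^{-1}=\frac{\varepsilon t}{2}\bigl(\proj{1}-\proj{2}\bigr)+\sum_{k=3}^N\frac{\proj{v_k}}{r_k},\qquad
\ket{v_k}=p_k\bigl(\ket{1}-\ket{2}\bigr)-\frac{\varepsilon}{2}\ket{k}.
\end{equation}
There is thus exactly one nontrivial linear partner, and the linear family is maximal only for $N=3$. This completes the proof of the theorem.

\section{Descendants of the $2\times2$ Landau-Zener problem}
\label{sec:desc}

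The $2\times2$ problem with nonzero coupling has only trivial partners, because Eqs.~(\ref{exp}) and (\ref{sum}) give $I=c_1+c_2(H-d_1)$ for $N=2$. For completeness we show how its descendants are solved. The Lie algebraic argument is standard \cite{PY,Hioe,Sin}, and we claim no novelty for it.

Up to a diagonal term that commutes with $H$ and affects only phases, each descendant treated explicitly in Ref.~\cite{PY} has the form
\begin{equation}
H=tK_0+g(K_++K_-),\qquad[K_0,K_\pm]=\pm K_\pm,\qquad K_-=K_+^\dagger,
\end{equation}
with $K_0$ diagonal in the diabatic basis $\ket{n}$. We show that
\begin{equation}
P_{n\to n'}=\bigl|\bra{n'}e^{-i\theta(K_++K_-)}\ket{n}\bigr|^2,
\label{P}
\end{equation}
where the generators and the angle $\theta$ are as follows:
\[
\begin{array}{l|c|c|c}
\text{model}&K_+&K_0&\theta\\\hline
\text{spin}&S_+&S_z&\cos^2\theta=e^{-2\pi g^2}\\
\text{nonlinear oscillator}&\tfrac12(a^\dagger)^2&\tfrac12a^\dagger a+\tfrac14&\cosh^2\theta=e^{2\pi g^2}\\
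\text{double oscillator}&a^\dagger b^\dagger&\tfrac12(a^\dagger a+b^\dagger b+1)&\cosh^2\theta=e^{2\pi g^2}\\
\text{linear oscillator}&a^\dagger&a^\dagger a&\theta^2=2\pi g^2\\
\text{linear chain}&\sum_n\out{n+1}{n}&\sum_nn\proj{n}&\theta^2=2\pi g^2
\end{array}
\]

In the first three rows $[K_+,K_-]=2sK_0$. The operators generate a unitary representation of $SU(2)$ for $s=1$, and of the covering group of $SU(1,1)$ for $s=-1$ \cite{Bargmann}. The evolution operator over a finite interval represents the group element determined by
\begin{equation}
i\dot U=\begin{pmatrix}t/2&g\\ sg&-t/2\end{pmatrix}U,\qquad U(t_0)=1 .
\end{equation}
Write this element in Euler form, $e^{-i\phi K_0}e^{-i\theta(K_++K_-)}e^{-i\chi K_0}$. The outer factors contribute only phases, while $|U_{11}|^2$ equals $\cos^2\theta$ for $s=1$ and $\cosh^2\theta$ for $s=-1$. The two-level LZ formula states that $|U_{11}|^2\to e^{-2\pi sg^2}$ as the interval grows to the whole time axis (Ref.~\cite{LZ} for $s=1$, Ref.~\cite{TV} for $s=-1$). Equation~(\ref{P}) follows.

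In the last two rows $[K_+,K_-]$ is a scalar. The interaction picture Hamiltonians $g(e^{it^2/2}K_++e^{-it^2/2}K_-)$ at different times then commute up to scalars. Hence the evolution operator is, up to a phase, $e^{-i(zK_++z^*K_-)}$ with $z=g\int e^{it^2/2}dt$. Conjugation by a diagonal unitary $e^{i\phi K_0}$ makes $z$ real, and $|z|^2\to2\pi g^2$. This is again Eq.~(\ref{P}), now with the weak coupling value of the $2\times2$ angle, in agreement with the large spin limits taken in Ref.~\cite{PY}.

The matrix elements in Eq.~(\ref{P}) are the familiar Wigner, Bargmann, Laguerre, and Bessel functions. For the chain, for example, $P_{n\to n'}$ is the square of the Bessel function of order $n-n'$ at $2\sqrt{2\pi}g$.

\section{Discussion}

The integrability of the three models comes from the relation $(H-d_k)\ket{k}=p_k\ket{1}$. It makes the resolvents at the diabatic energies explicit, and it shows that they generate every partner. The differences between the models lie entirely in their diabatic level diagrams. In the equal slope model the uncoupled levels never cross, so each resolvent is itself a linear partner. In the bow-tie model their crossing costs one factor of $t$, and the partners become quadratic. In the generalized bow-tie model one of them is parallel to the central level, which lowers the order of one partner back to linear. Equations~(\ref{dimes}), (\ref{dimbt}), and (\ref{dimgbt}) show in addition that every order $m\ge2$ contributes the maximal number $N$ of linearly independent partners in all three cases.

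The conditions on the parameters cannot be dropped. If $p_k=0$ or $d_j\equiv d_k$, then $\ket{k}$ or $\ket{w_{jk}}$ is a constant eigenvector, and its projector is a $t$-independent symmetry. This also covers $\varepsilon=0$ and $r_k=0$ in Eq.~(\ref{gbt}). A bow-tie model with one vanishing $r_k$ is the generalized bow-tie model, and $b=0$ removes the time dependence.

We have not addressed the conjecture of Ref.~\cite{PY} that integrability is necessary for LZ solvability. Our argument also relies on the arrowhead structure, so it does not apply as it stands to the more general solvable models of Refs.~\cite{PRL,CLSS}.

\end{document}
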